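\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\ind{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}_\alpha^+}
\newcommand{\TT}{\mathbb{T}_\alpha}
\newcommand{\CC}{\mathfrak{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Bi-Colored Expansions of Arbitrary Geometric Theories}
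\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a geometric theory and $0<\alpha\le 1$. Coloring the models of $T$ generically, subject to the pre-dimension $\dim(A)-\alpha|p(A)|$, leads to a $\Pi_2$-theory $\TT$. Jalili, Pourmahdian and Khani proved that $\TT$ is complete when the pre-geometry of $T$ is indecomposable. We prove that it is complete for every geometric theory, and that its sufficiently saturated models are the rich structures. Elimination of $\exists^\infty$ is necessary for this. We then show that $\TT$ inherits from $T$ a large family of dividing lines, including NIP, NIP$_k$, NATP, NSOP and NSOP$_n$. Finally, $\TT$ is strongly dependent if and only if $T$ is strongly dependent and either $\alpha$ is rational or $T$ is disintegrated. The same criterion holds for strongness, superstability and supersimplicity.\\
\textit{Keywords:} Geometric Theories; Fra\"iss\'e-Hrushovski construction; Rich Structures; Dependence (NIP); Strong Dependence.\\
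\textit{AMS Subject Classification 2020} 03C45, 03C10.
\end{abstract}

\section{Introduction}
Applied on top of a given theory, the Fra\"iss\'e-Hrushovski method produces an expansion that is as generic as a prescribed dimension inequality allows. One wants to know whether the generic structures are described by a first-order theory, and where that theory lies in the classification hierarchy. We treat both questions for the expansion of an arbitrary geometric theory by a set of colored points.

Two lines of research lead to this setting. The first is the construction of colored algebraically closed fields by Poizat \cite{Poi} and by Baldwin and Holland \cite{BH}. The second is the study of expansions by a generic predicate \cite{CP} or by a dense independent set \cite{BV,DMS}.

Jalili, Pourmahdian and Khani \cite{JPK} joined the two. Given a geometric theory $T$, a unary predicate $p$ and a real $0<\alpha\le1$, they consider the class $\KK$ of colored structures in which $\delta(A)=\dim(A)-\alpha|p(A)|$ is non-negative on finite sets, and give $\Pi_2$-axioms $\TT$ for its rich members. They assume that $T$ is countable, has free amalgamation, and is \emph{indecomposable}: no finite-dimensional algebraically closed set is a finite union of sets of smaller dimension. Under these assumptions they show that $\TT$ is complete, that stability and NIP transfer, and that strong dependence transfers for rational $\alpha$. For irrational $\alpha$ they show that strong dependence fails if $T$ defines a linear order. The sequel \cite{JPT} adds transfer results for simplicity, NTP$_2$, NSOP$_1$ and strongness.

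Indecomposability is a real restriction. It excludes vector spaces over finite fields, and every \emph{disintegrated} theory, that is, every theory in which $\acl(X)=\bigcup_{x\in X}\acl(x)$ for all non-empty $X$. We show that the same axioms work without any of the additional assumptions.

\begin{thmA}
For every geometric theory $T$ and every $0<\alpha\le1$, the theory $\TT$ is complete. For $\lambda>|T|$, its $\lambda$-saturated models are exactly the $\lambda$-rich structures. If instead $\acl$ satisfies exchange but $T$ does not eliminate $\exists^\infty$, then the $\lambda$-rich structures are not the $\lambda$-saturated models of any theory.
\end{thmA}

In the next two theorems, too, $T$ is any geometric theory and $0<\alpha\le 1$.

\begin{thmB}
Each of the following holds for $\TT$ if and only if it holds for $T$: stability, NIP, simplicity, NTP$_1$, NSOP$_1$, NTP$_2$, NBTP, NATP, NSOP, NSOP$_n$ for $n\ge3$, and NPM$^{(k)}$, NIP$_k$, NFOP$_k$ for $k\ge2$.
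\end{thmB}

\begin{thmC}
Let P be one of the properties strongly dependent, strong, superstable, supersimple. Then $\TT$ is P if and only if $T$ is P and either $\alpha$ is rational or $T$ is disintegrated.
\end{thmC}

Theorem A follows the strategy of Laskowski \cite{Las}, also used in \cite{Gun,JPK}: one uses up the pre-dimension of an extension by attaching large sets of very small negative pre-dimension. In \cite{JPK} such sets consist of points in general position, which indecomposability provides. We build them from a single circuit of three points, by a form of the Euclidean algorithm. Points lying on no such circuit admit no construction of this kind, but they split off as direct summands and need none.

Most of Theorem B comes from one statement about self-similar patterns of consistency and inconsistency, Theorem \ref{patterns}. For $\alpha=1$ the theory $\TT$ is the theory of $H$-structures of \cite{BV}, and in that case most of Theorem B is known. The most general result is due to Kim \cite{Kim}, who also proceeds by finding witnesses with generic solutions.

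Section 2 fixes the setting. Section 3 proves Theorem A, and Section 4 proves Theorems B and C. We take definitions from \cite{JPK}, but use none of its theorems.

\section{Bi-Colored Structures}
\subsection{Preliminaries and Conventions}
Throughout, $T$ is a complete $\LL$-theory with infinite models, and $|T|=|\LL|+\aleph_0$. It is \emph{geometric}: $\acl$ satisfies exchange and $\exists^\infty$ is eliminated. After Morleyization, $T$ has quantifier elimination. The symbols $\acl$, $\dim$, $\equiv^{\LL}$ and $\ind^{\dim}$ always refer to $T$, and are computed in a large saturated model. We write $XY$ for $X\cup Y$. An inconsistent formula has dimension $-\infty$. The following is standard; see \cite{HP}.

\begin{fact}\label{dim}\hfill
\begin{enumerate}
\item If $\dim(\bar a/\bar b)\le k$, then some formula in $\tp_\LL(\bar a\bar b)$ forces this inequality on all its solutions.
\item For all $X,Y,E$ there is $X'\equiv^\LL_EX$ with $X'\ind^{\dim}_EY$. If all finite conjunctions from a partial type have dimension at least $k$, then the type has a realization of dimension at least $k$ over any given set.
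\item The condition $\dim\varphi(\bar x,\bar y)=k$ is definable in $\bar y$.
\end{enumerate}
\end{fact}
Only item 3 needs elimination of $\exists^\infty$. By item 2, the free amalgamation assumed in \cite{JPK} is automatic.

\begin{dfn}
Points $b,c,d$ form a \emph{triangle} over $F$ if any two of them have dimension $2$ over $F$ and $\dim(bcd/F)=2$. A point outside $\acl(\emptyset)$ is \emph{non-trivial} if it lies in a triangle over some set, and \emph{trivial} otherwise. The \emph{components} are the set of all non-trivial points and the sets $\acl(b)\setminus\acl(\emptyset)$ for trivial $b$.
\end{dfn}

\begin{lem}\label{components}\hfill
\begin{enumerate}
\item $\dim(A/X)=\sum_K\dim(A\cap K/X\cap K)$, where $K$ ranges over the components. In particular, $T$ is disintegrated if and only if there is no non-trivial point.
\item Given $E$ and a finite $B$, there is a finite $F\ind^{\dim}_EB$ such that each non-trivial $b\in B$ lies in a triangle over every $E'\supseteq F$ with $b\notin\acl(E')$.
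\end{enumerate}
\end{lem}
\begin{proof}
1. In a circuit (a minimal dependent set) with at least three points, any three points form a triangle over the others. Two interalgebraic points are both trivial or both non-trivial. So every circuit outside $\acl(\emptyset)$ lies in one component, and the pre-geometry is the direct sum of the components. A triangle clearly prevents disintegration.

2. For each non-trivial $b\in B$ in turn, choose a triangle $b,c,d$ over a finite set $F_b$. Since $b\notin\acl(F_b)$, we can conjugate over $b$ so that $F_b$ is independent over $\emptyset$ from $EB$ and the sets chosen earlier. Let $F$ be the union of the $F_b$. Given $E'$, conjugate $cd$ over $F_bb$ to be independent from $E'$ over $F_bb$. Then $bcd\ind^{\dim}_{F_b}E'$.
\end{proof}

\subsection{Bi-Colored Expansions}
Fix $0<\alpha\le1$ and let $\LL_p=\LL\cup\{p\}$. A \emph{colored set} is a subset $X$ of a model of $T$ with a distinguished subset $p(X)$ of colored points. An \emph{embedding} of colored sets is an $\LL$-elementary map preserving $p$ and $\neg p$. For finite $A$ put
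\[\delta(A/X)=\dim(A/X)-\alpha|p(A)\setminus X|,\qquad \delta(A)=\delta(A/\emptyset).\]
Then $\delta(AB/X)=\delta(A/X)+\delta(B/XA)$. Also $\delta(A/X')\le\delta(A/X)$ whenever $X\subseteq X'$ and $A\cap X'\subseteq X$.

For $X\subseteq Y$ and $n\ge1$, write $X\le^nY$ if $\delta(A/X)\ge0$ for all $A\subseteq Y$ with $|A|\le n$. If this holds for all $n$, then $X$ is \emph{closed} in $Y$, written $X\le Y$. The class $\KK$ consists of the colored sets $Y$ with $\emptyset\le Y$. Let $\epsilon_n$ be the least positive number of the form $\alpha l-k$ with $k,l\in\mathbb N$ and $l\le n$. Thus, for $|A|\le n$,
\[\delta(A/X)>-\epsilon_n\quad\Longrightarrow\quad\delta(A/X)\ge0.\]

The next observations follow directly from the definitions, and we use them without comment. The relations $\le^n$ and $\le$ are transitive. A directed union of sets $\le^nY$ is $\le^nY$. If $Y\setminus X$ is uncolored, then $X\le Y$. If $X$ is closed in a model $M$, then $\acl(X)\setminus X$ is uncolored, and every set between $X$ and $\acl(X)$ is closed in $M$.

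A family of sets $X_i\supseteq E$ is \emph{free over $E$} if it is $\dim$-independent over $E$ and any two members meet exactly in $E$. For $E=\acl(E)$ the second condition follows from the first.

\begin{lem}\label{free}
If $(X_i)$ is free over $E$ and $E\subseteq Z_i\le^nX_i$ for all $i$, then $\bigcup Z_i\le^n\bigcup X_i$. The same holds for $\le$.
\end{lem}
\begin{proof}
For finite $A\subseteq\bigcup X_i$ we have $\delta(A/\bigcup Z_i)=\sum_i\delta(A\cap X_i/Z_i)$.
\end{proof}

\begin{lem}\label{closure}
Let $M\in\KK$ be a model of $T$ and $X\subseteq M$.
\begin{enumerate}
\item If $E\le X$, then the finite sets $Y\subseteq X$ with $EY\le^nX$ are cofinal among the finite subsets of $X$.
\item There is a least closed set $\cl(X)\le M$ containing $X$. If $E\le M$ and $\bar b$ is finite, then $\cl(E\bar b)\setminus E$ is countable. It is finite if $\alpha$ is rational or $T$ is disintegrated.
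\item For each $n$ let $\mathcal F_n$ be a cofinal family of finite sets $X_0\le^nX$. Then $X\le M$ if and only if $X_0\le^nM$ for all $n$ and all $X_0\in\mathcal F_n$. For a finite tuple $\bar x$, the condition $\bar x\le^nM$ is expressed by a partial $\LL_p$-type independent of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Among the finite supersets of a given finite set, choose $Y$ with $\delta(Y/E)$ less than $\epsilon_n$ above the infimum.

2. Suppose $A$ is minimal with $\delta(A/X)<0$. Then $A$ lies in every closed $Z\supseteq X$, since otherwise $\delta(A/Z)\le\delta(A/X)-\delta(A\cap Z/X)<0$. Adjoining such sets transfinitely produces $\cl(X)$.

By item 1 there are finite sets $\bar b\subseteq Y_1\subseteq Y_2\subseteq\cdots$ with $EY_n\le^nM$, and $E\cup\bigcup Y_n$ is closed. If $\alpha$ is rational, the infimum in item 1 is attained, so one finite set suffices. If $T$ is disintegrated, then $\delta(A/\acl(E\bar b))=\delta(A)\ge0$ for $A$ disjoint from $\acl(E\bar b)$. So $\acl(E\bar b)$ is closed, and it has at most $|\bar b|/\alpha$ colored points outside $E$.

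3. The equivalence follows from transitivity and directed unions. By Fact \ref{dim}(1), $\bar x\le^nM$ says that no tuple of $l\le n$ distinct colored points outside $\bar x$ satisfies a formula forcing its dimension over $\bar x$ to be less than $\alpha l$.
\end{proof}

Put $\overline X=\acl(\cl(X))$. This set is closed. Since $\cl(X)$ is the union of the closures of the finite subsets of $X$, we have $|\overline X|\le|X|+|T|$.

\section{Rich Structures and Their Axioms}
\subsection{Rich Structures}
In this section $\lambda>|T|$.
\begin{dfn}
A model $M\in\KK$ of $T$ is \emph{$\lambda$-rich} if, whenever $E\le M$, $E\le Y$ and $|Y|<\lambda$, there is an embedding $f:Y\to M$ over $E$ with $f(Y)\le M$.
\end{dfn}

\begin{lem}\label{bf}
There exist $\lambda$-rich structures. Every embedding of a closed subset of size $<\lambda$ of one $\lambda$-rich structure onto a closed subset of another is $\LL_p$-elementary.
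\end{lem}
\begin{proof}
Let $M\in\KK$ be a model, $E\le M$ and $E\le Y$. Both $M$ and $Y$ leave $\acl(E)\setminus E$ uncolored, so we may assume $E=\acl(E)$. Place $Y$ freely from $M$ over $E$ inside a model $N$, and color no further points. By Lemma \ref{free}, $M\le N$ and $Y\le N$. Iterating along a chain gives a $\lambda$-rich structure.

An embedding between closed sets extends to their algebraic closures. By richness it then extends from $X$ to $\overline{Xb}$, for any $b$, with closed image, and likewise in the other direction. So these maps form a back-and-forth system.
\end{proof}

\subsection{The Axioms}
Let $\bar d\bar a$ be a tuple of distinct points and $k=\dim(\bar d/\bar a)$. A formula $\varphi(\bar x,\bar y)\in\tp_\LL(\bar d\bar a)$ is \emph{strong} for $\bar d,\bar a$ if every solution $\bar d'\bar a'$ has distinct entries and, in case $\dim(\bar d'/\bar a')=k$, satisfies $\dim(\bar d'_1/\bar a')\ge\dim(\bar d_1/\bar a)$ for all corresponding subtuples $\bar d_1'$ and $\bar d_1$. Apply Fact \ref{dim}(1) to the numbers $\dim(\bar d/\bar d_1\bar a)$. This shows that every formula in $\tp_\LL(\bar d\bar a)$ is implied by a strong formula $\varphi$ with $\dim\varphi(\bar x,\bar a)=k$.

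\begin{dfn}[\cite{JPK}]\label{axioms}
The theory $\TT$ consists of $T$, the axioms for $\KK$ given by Lemma \ref{closure}(3), and the sentences
\[\forall\bar y\,\Big(\dim\varphi(\bar x,\bar y)=k\ \to\ \exists\bar x\,\big(\varphi(\bar x,\bar y)\wedge\bigwedge_{p(d_i)}p(x_i)\wedge\bigwedge_{\neg p(d_i)}\neg p(x_i)\big)\Big),\]
where $\bar a\le\bar a\bar d\in\KK$, no $d_i$ lies in $\acl(\bar a)$, $k=\dim(\bar d/\bar a)$, and $\varphi$ is strong for $\bar d,\bar a$.
\end{dfn}
In \cite{JPK} the premise also asks for a $k$-dimensional solution avoiding $\acl(\bar y)$. This is automatic because $\varphi$ is strong, so the two theories are the same.

\begin{lem}\label{richmodel}
Every $\lambda$-rich structure $M$ is a model of $\TT$.
\end{lem}
\begin{proof}
Let $\bar a'\in M$ satisfy the premise of an axiom, and let $E=\overline{\bar a'}$. In an $\LL$-elementary extension take a solution $\bar d'$ of $\varphi(\bar x,\bar a')$ with $\dim(\bar d'/E)=k$. Then $\dim(\bar d_1'/E)=\dim(\bar d_1'/\bar a')\ge\dim(\bar d_1/\bar a)$ for all subtuples. So $\bar d'$ avoids $E$, and coloring it like $\bar d$ gives $E\le E\bar d'$. Now use richness.
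\end{proof}

\begin{lem}\label{weak}
Let $M\models\TT$ be $\lambda$-saturated and $E=\acl(E)\subseteq M$. If $E\le Y$ and $|Y|<\lambda$, then $Y$ embeds in $M$ over $E$.
\end{lem}
\begin{proof}
For finite $\bar a\subseteq E$ and $\bar d\subseteq Y\setminus E$ we have $\bar a\le\bar a\bar d$, and $\bar d$ avoids $\acl(\bar a)$. So the axioms make the $\LL$-type of $Y$ over $E$, together with its colors, finitely satisfiable in $M$.
\end{proof}
The image in Lemma \ref{weak} need not be closed. The next subsection provides the tool for correcting this.

\subsection{Auxiliary Lemmas}
Fix $E=\acl(E)$. In this subsection we build colored sets over $E$, and are free to choose the colors outside $E$. We say that $X$ \emph{spans} $b$ if $b\in\acl(EX)$.

\begin{dfn}
Let $b\notin E$ and $0<w\le1$. A \emph{load of weight $w$ on $b$} is a finite set $G$ of colored points outside $E$ such that:
\begin{enumerate}
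\item $E\le EG$, the set $G$ spans $b$, and $\delta(G/E)=1-w$;
\item $\delta(X/E)\ge1-w$ for every $X\subseteq G$ that spans $b$;
\item either $G=\{b\}$, or $G\cap\acl(Eb)=\emptyset$.
\end{enumerate}
The load $\{b\}$ is the \emph{point load}; its weight is $\alpha$. The other loads are \emph{proper}. The \emph{girth} of $G$ is the least size of a subset spanning $b$.
\end{dfn}

Let $Z$ be disjoint from $E$. Let $G_0,G_1,\dots$ be a finite or infinite sequence of loads, of weights $w_i$, on points $b_i\in Z$. The $b_i$ may repeat, but no point load is used twice. To \emph{attach} these loads to $Z$ is to conjugate each $G_i$ over $Eb_i$ so that
\[G_i\ind^{\dim}_{Eb_i}ZG_0\dots G_{i-1}.\]
A proper $G_i$ then avoids $\acl(EZG_0\dots G_{i-1})$, so the attached loads are pairwise disjoint. The next lemma says that a load acts like a fractional color $w_i$ on $b_i$.

\begin{lem}\label{attach}
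Let $U\subseteq Z$ and $X\subseteq\bigcup G_i$ be finite. Put $X_i=X\cap G_i$, $S=\{i:X_i\text{ spans }b_i\}$ and $b_S=\{b_i:i\in S\}$. Then
\begin{equation}\label{key}
\dim(XU/E)-\alpha|X|\ \ge\ \dim(b_SU/E)-\sum_{i\in S}w_i,
\end{equation}
with equality if each $X_i$ is $\emptyset$ or $G_i$. Moreover $X$ spans a point $z\in Z$ if and only if $b_S$ does.
\end{lem}
\begin{proof}
We claim that
\[\dim(XU/E)=\dim(b_SU/E)+\sum_i\dim(X_i/E)-|S|.\]
Let $X_m$ be the last non-empty part and $V=UX_0\dots X_{m-1}$. If $m\notin S$, then $X_m$ is independent from $b_m$, hence from $V$, over $E$. So $\dim(XU/E)=\dim(V/E)+\dim(X_m/E)$. If $m\in S$, then $\dim(XU/E)=\dim(Vb_m/E)+\dim(X_m/E)-1$. The claim follows by induction, with $Ub_m$ in place of $U$ in the second case.

The definition of a load now gives \eqref{key} and the case of equality. For the last assertion compare the claim for $U=\emptyset$ and $U=\{z\}$.
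\end{proof}

\begin{lem}\label{step}
Let $b,c,d$ be a triangle over $E$. Suppose $c$ carries a load of weight $v$, and $d$ carries a proper load of weight $u$. If $k\ge1$ is an integer with $ku\le1<v+ku$, then $b$ carries a proper load of weight $v+ku-1$, whose girth is at least the sum of the two girths.
\end{lem}
\begin{proof}
Attach to $\{b,c,d\}$ the load on $c$ and $k$ copies of the load on $d$. Let $G$ be their union; it avoids $\acl(Eb)$. Let $X\subseteq G$. According as $b_S$ is $\emptyset$, $\{c\}$, $\{d\}$ or $\{c,d\}$, inequality \eqref{key} bounds $\delta(X/E)$ from below by
\[0,\qquad 1-v,\qquad 1-ku,\qquad 2-v-ku.\]
All four numbers are non-negative. The set $X$ spans $b$ exactly in the last case, and $\delta(G/E)=2-v-ku$.
\end{proof}

To apply this we need a first proper load. We obtain it from a grid, similar to the one by which a generic predicate produces the independence property \cite{CP}.

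\begin{lem}\label{start}
If $b,c,d$ is a triangle over $E$, then $b$ carries a proper load of weight greater than $1-\alpha$.
\end{lem}
\begin{proof}
Let $N>2/\alpha$. Choose $c_i\equiv^\LL_{Ed}c$, for $i<N$, independent over $Ed$. Then $d\notin\acl(E\bar c)$, so we can choose $d_j\equiv^\LL_{E\bar c}d$, for $j<N$, independent over $E\bar c$. Pick $b_{ij}$ with $b_{ij}c_id_j\equiv^\LL_Ebcd$. The point $b_{ij}$ is interalgebraic with $d_j$ over $E\bar c$, and with $c_i$ over $E\bar d$. So the $b_{ij}$ are pairwise independent over $E$.

Color all the $b_{ij}$. Their pre-dimension over $E$ is at most $2N-\alpha N^2<0$. Let $X$ be a minimal set of them with $\delta(X/E)<0$, let $b'\in X$, and put $X'=X\setminus\{b'\}$. Then $E\le EX'$ and $\delta(b'/EX')<0$. Hence $X'$ spans $b'$, and $\delta(X'/E)=\delta(X/E)+\alpha<\alpha$. Among the subsets of $X'$ that span $b'$, one of least pre-dimension is a proper load on $b'$ of weight greater than $1-\alpha$. Finally $b'\equiv^\LL_Eb$.
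\end{proof}

\begin{prop}\label{loads}
Suppose $b$ lies in a triangle over $E$, and let $n\ge1$.
\begin{enumerate}
\item If $\alpha$ is irrational, then $b$ carries proper loads of girth $>n$ and arbitrarily small weight.
\item If $\alpha=m/q$ in lowest terms, then $b$ carries a proper load of girth $>n$ and weight $1/q$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a triangle $b,c,d$. By Lemma \ref{start} each vertex carries a proper load. In Lemma \ref{step}, suppose $v\ge u$ and let $k$ be least with $v+ku>1$. Then $k\ge1$ and $ku\le1-v+u\le1$. So the lemma applies, and the new weight satisfies
\begin{equation}\label{euclid}
0<v+ku-1\le u.
\end{equation}
Thus proper loads on two vertices give a proper load on the third, which is no heavier than either and has larger girth than both. Walking around the triangle, we can turn any proper load on any vertex into a proper load on a prescribed vertex, of girth $>n$ and no greater weight.

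Consequently the infimum $\mu$ of the weights of proper loads is the same at all three vertices, and it remains to compute it. Lemma \ref{step}, applied with $k=1$ to the point load on $c$ and a load of weight $u>1-\alpha$ on $d$, gives $\mu\le\alpha+u-1\le\alpha$.

Suppose $\mu>0$. Choose proper loads on $c$ and $d$ with weights $v_j\to\mu$ and $u_j\to\mu$. Passing to a subsequence and exchanging $c$ and $d$ if necessary, assume $v_j\ge u_j$. By \eqref{euclid},
\[\mu\le v_j+k_ju_j-1\le u_j,\qquad k_j\le1/\mu.\]
Along a subsequence $k_j$ is a constant $k$, and in the limit $k\mu=1$. If $\alpha>\mu$, then $\alpha\ge u_j$ for large $j$. The same argument with the point load on $c$ then gives $\alpha+k'\mu-1=\mu$ for an integer $k'$. So, whether $\alpha=\mu$ or $\alpha>\mu$, both $1$ and $\alpha$ lie in $\mu\mathbb Z$.

For irrational $\alpha$ this is impossible, so $\mu=0$. For $\alpha=m/q$ all weights are positive multiples of $1/q$, so $\mu$ is attained and is such a multiple. Since also $1/q\in\mu\mathbb Z$, we get $\mu=1/q$.
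\end{proof}

\subsection{Completeness}
\begin{prop}\label{nclosed}
Let $M\models\TT$ be $\lambda$-saturated, $E\le M$ with $|E|<\lambda$, and $E\le EB$ with $B$ finite. For every $n$ there is an embedding $f:EB\to M$ over $E$ with $f(EB)\le^nM$.
\end{prop}
\begin{proof}
As in Lemma \ref{bf}, assume $E=\acl(E)$ and $B\cap E=\emptyset$. Let $B_1$ be the set of non-trivial points of $B$.

\emph{Step 1: we may assume that each point of $B_1$ lies in a triangle over $E$.} Take $F$ as in Lemma \ref{components}(2). By saturation, after conjugating $FB$ over $E$ we have $F\subseteq M$. Put $E'=\overline{EF}$, computed in $M$, and conjugate $B$ over $EF$ so that $B\ind^{\dim}_{EF}E'$. Then $EB$ and $E'$ are free over $E$. By Lemma \ref{free}, $E'\le E'B$ and $EB\le E'B$. So it suffices to prove the proposition for $E'$ in place of $E$.

\emph{Step 2: using up the pre-dimension of $B_1$.} For $b\in B_1$ choose a proper load of girth $>n$ and weight $w_b$. We take $w_b=1/q$ if $\alpha$ is rational with denominator $q$, and $w_b<\epsilon_n/|B|$ otherwise. For natural numbers $(k_b)_{b\in B_1}$ and $U\subseteq B$ put
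\[s(U)=\delta(U/E)-\sum_{b\in U\cap B_1}k_bw_b.\]
Choose $(k_b)$ coordinatewise maximal subject to $s(U)\ge0$ for all $U$. This is possible because the zero tuple qualifies and the $k_b$ are bounded.

By maximality, each $b\in B_1$ lies in a set $U_b$ with $s(U_b)<w_b$. Lemma \ref{components}(1) gives $s(U)=s(U\cap B_1)+s(U\setminus B_1)$, so we may take $U_b\subseteq B_1$. In the rational case $s(U_b)=0$, since $s$ has values in $\frac1q\mathbb Z$. As $s$ is submodular and non-negative, in both cases
\[s(B_1)\le\sum_{b\in B_1}s(U_b)<\epsilon_n.\]

Attach to $B$ the point load on each colored point, and $k_b$ copies of the chosen load on each $b\in B_1$. Let $G$ be the union of the proper loads. Lemma \ref{attach} gives three facts.
\begin{itemize}
\item $E\le EBG$. Indeed, for a colored set $X\subseteq BG$, \eqref{key} with $U=\emptyset$ gives $\delta(X/E)\ge s(b_S)\ge0$.
\item $EB\le^nEBG$. Indeed, if $X\subseteq G$ and $|X|\le n$, then $S=\emptyset$, and \eqref{key} with $U=B$ gives $\delta(X/EB)\ge0$.
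\item $\delta(B_1G/E)=s(B_1)<\epsilon_n$. This is the case of equality, with $U=B_1$ and $X=G\cup p(B_1)$.
\end{itemize}

\emph{Step 3: the embedding.} Let $N=\acl(EBG)$, with no further colored points. Then $E\le N$ and $EB\le^nN$. By Lemma \ref{weak} we may assume $N\subseteq M$. It remains to show that $N\le^nM$.

Let $A\subseteq M\setminus N$ with $|A|\le n$. Write $A=A_0A_1$, with $A_0$ trivial and $A_1$ non-trivial. As $N$ is algebraically closed, the components of the points of $A_0$ do not meet $N$. Also $N$ is algebraic over $EB_1G$ together with some trivial points. Hence Lemma \ref{components}(1) gives
\[\delta(A/N)=\delta(A_0)+\delta(A_1/EB_1G).\]
The first term is non-negative because $M\in\KK$. Since $E\le M$, the second satisfies
\[\delta(A_1/EB_1G)=\delta(A_1B_1G/E)-\delta(B_1G/E)>-\epsilon_n,\]
so it is non-negative as well.
\end{proof}

\begin{proof}[Proof of Theorem A]
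Let $M\models\TT$ be $\lambda$-saturated, $E\le M$, $E\le Y$ and $|Y|<\lambda$. By Lemma \ref{closure}(3), the embeddings $f$ of $Y$ over $E$ with closed image are the realizations of a partial type. This type prescribes the $\LL$-type and the colors, and says that $f(Y_0)\le^mM$ for all $m$ and all finite $Y_0\le^mY$. A finite part of it involves only a finite $B\subseteq Y$ and numbers $m\le n$. Proposition \ref{nclosed} satisfies that part, by transitivity of $\le^m$. So $M$ is $\lambda$-rich. By Lemma \ref{bf}, applied to the empty map, any two $\lambda$-saturated models are elementarily equivalent. With Lemma \ref{richmodel}, this shows that $\TT$ is consistent and complete.

Conversely, let $M$ be $\lambda$-rich, and $E\le M$ with $|E|<\lambda$. Take a $\lambda$-saturated $N\succ M$ and $b\in N$. By Lemma \ref{closure}(3), $E\le N$. So $\cl_N(Eb)$ embeds in $M$ over $E$ with closed image, and this embedding is elementary by Lemma \ref{bf}. Thus $M$ is $\lambda$-saturated.

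Finally, suppose $\acl$ satisfies exchange but $\exists^\infty$ is not eliminated. Lemma \ref{bf} still holds. Let $M$ be $\lambda$-rich. Some $\LL$-formula $\varphi(x,\bar y)$ has arbitrarily large finite fibers in $M$. A finite fiber lies in $\acl(\bar y)$, so it has at most $|\bar y|/\alpha$ colored points. Hence in a $\lambda$-saturated $N\succ M$ some infinite fiber has only finitely many colored points. But in a rich structure every infinite $\LL$-definable set has infinitely many colored points: over a small closed set $E$, a colored solution $b\notin\acl(E)$ satisfies $E\le Eb$. So $N$ is not $\lambda$-rich.
\end{proof}

\section{Dependence, Strong Dependence and Related Properties}
Let $\CC$ be a monster model of $\TT$. It is rich by Theorem A. Subsets of $\CC$ are small, and from now on letters such as $a,b,x,y$ may denote finite tuples. The symbols $\tp$ and $\equiv$ without superscript or subscript $\LL$ refer to $\LL_p$. Every property in Theorems B and C passes to reducts, so only the passage from $T$ to $\TT$ needs attention.

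\subsection{Independence}
A \emph{base} is a set $E\subseteq\CC$ with $E=\overline E$. Since $\overline X$ is small and $X$-invariant, it lies in the $\LL_p$-algebraic closure of $X$. In particular elementary submodels are bases. The following notion is adapted from \cite{BS,JPK}.

\begin{dfn}
A family $(A_i)$ is \emph{$D$-independent} over a base $E$ if the sets $\overline{EA_i}$ are $\dim$-independent over $E$ and their union is closed. For two sets we write $A\ind^D_EC$.
\end{dfn}
For closed sets $A_i\supseteq E$, this just says that they are free over $E$ with closed union. By Lemma \ref{free}, $D$-independence is preserved under shrinking, omitting or merging members, and it has finite character. If $A$ is $D$-independent from the union of a $D$-independent family, then adding $A$ gives a $D$-independent family.

\begin{lem}\label{indep}
Let $E$ be a base. The letters $B,B_i$ denote enumerated closed sets containing $E$.
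\begin{enumerate}
\item The type over $E$ of a $D$-independent family $(B_i)$ is determined by its $\LL$-type over $E$ and the types $\tp(B_i/E)$.
\item If $F\supseteq E$ is a base, $B'\equiv^\LL_EB$ and $B'\ind^{\dim}_EF$, then there is $B''\equiv^\LL_FB'$ with $B''\equiv_EB$ and $B''\ind^D_EF$. In particular, if $A\ind^D_EC$ and $C\subseteq F$, then some $A'\equiv_{EC}A$ satisfies $A'\ind^D_EF$.
\item For a base $F$ and a finite $b$ there are countable sets $Y$ and $F_0\subseteq F$ such that, for every base $E'$ with $F_0\subseteq E'\subseteq F$, the set $E'Y$ is closed, contains $b$, and satisfies $E'Y\ind^D_{E'}F$. If $\alpha$ is rational or $T$ is disintegrated, $Y$ and $F_0$ can be taken finite.
\item If $(A_i)_{i\in I}$ is $D$-independent over $E$ and $b$ is finite, there is a countable $S\subseteq I$ such that $b\cup\bigcup_{i\in S}A_i$ and the $A_i$ with $i\notin S$ form a $D$-independent family over $E$.
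\item When the types $\tp(B_i/E)$ are fixed, $D$-independence of $(B_i)$ over $E$ is a type-definable condition.
\item When $\tp(B/E)$ is fixed, $B\ind^D_Ec$ is a type-definable condition on the pair $(B,c)$, for finite $c$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The union is closed, so Lemma \ref{bf} applies.

2. Color $B'$ like $B$. By Lemma \ref{free}, $F\le FB'$ and $B'\le FB'$. Embed $FB'$ over $F$ with closed image, and use Lemma \ref{bf}. For the second assertion, choose $B'\equiv^\LL_{\overline{EC}}\overline{EA}$ with $B'\ind^{\dim}_{\overline{EC}}F$, and use the first assertion and item 1.

3. Let $Y=\cl(Fb)\setminus F$, and choose $F_0\supseteq b\cap F$ with $Y\ind^{\dim}_{F_0}F$. The sizes are as stated by Lemma \ref{closure}(2). The sets $E'Y$ and $F$ are free over $E'$, so $E'Y\le FY\le\CC$.

4. Apply item 3 to $F=\acl(\bigcup_i\overline{EA_i})$. Choose a countable $S$ with $F_0\subseteq E'=\acl(E\cup\bigcup_{i\in S}\overline{EA_i})$. The closed sets $E'Y$ and $\overline{EA_i}$, for $i\notin S$, are free over $E$. Their union is closed, as it differs from $FY$ only by uncolored points.

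5. Freeness is type-definable by Fact \ref{dim}(1). Assume it, and let $X=\bigcup B_i$. For finitely many $i$ choose finite $Y_i\subseteq B_i\setminus E$ with $EY_i\le^nB_i$. Then choose a finite $E_0\le^nE$ with $Y_i\ind^{\dim}_{E_0}E$ for these $i$. These requirements depend only on the fixed types. By Lemma \ref{closure}(1), the resulting sets $X_0=E_0\cup\bigcup Y_i$ are cofinal in $X$. Freeness gives $\bigcup Y_i\ind^{\dim}_{E_0}E$, so Lemma \ref{free} yields
\[X_0\le^nE\cup\bigcup Y_i\le^nX.\]
Now apply Lemma \ref{closure}(3).

6. We have $B\ind^D_Ec$ if and only if there is a family $(B_\xi)_{\xi<\omega_1}$ of realizations of $\tp(B/Ec)$ that is $D$-independent over $E$. The forward direction follows from item 2, and the converse from item 4. This condition is type-definable by item 5.
\end{proof}

\begin{lem}\label{coheir}
If $E=\overline{E_0}$ and $\tp(A/E_0C)$ is finitely satisfiable in $E_0$, then $A\ind^D_EC$.
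\end{lem}
\begin{proof}
We may assume that $A$ is a finite tuple $a$. The set of $a'$ with $a'\ind^D_EC$ is type-definable by Lemma \ref{indep}(6). It is $E_0C$-invariant, hence type-definable over $E_0C$. It contains all tuples from $E_0$, so it contains $a$.
\end{proof}

\begin{lem}\label{reduce}
Let $E$ be a base, $B\supseteq E$ closed, $b\subseteq B$ finite, and $\varphi(x,y)$ an $\LL_p$-formula. There are a finite $\hat b\subseteq B$, an $\LL(E)$-formula $\psi(\hat x,z)$, and an $\LL_p(E)$-formula $\rho(y,z)$ with $\forall y\exists z\,\rho(y,z)$, such that
\[\varphi(b',a)\leftrightarrow\psi(\hat b',c)\]
whenever $\rho(a,c)$ holds, $B'b'\hat b'\equiv_EBb\hat b$ and $B'\ind^D_Eac$.
\end{lem}
\begin{proof}
Fix $a$, and consider the $D$-independent pairs of realizations of $\tp(B/E)$ and $\tp(\overline{Ea}/E)$. By Lemma \ref{indep}(1),(5) and compactness, on this set $\varphi$ is equivalent to an $\LL(E)$-formula $\psi_a$. It involves a finite part of $B$ and a finite tuple $c_a\subseteq\overline{Ea}$. By Lemma \ref{indep}(6) and compactness, some $\rho_a(y,z)\in\tp(ac_a/E)$ already guarantees the required equivalence with $\psi_a$. Finitely many of the formulas $\exists z\,\rho_a(y,z)$ cover all $y$. Combine the corresponding pairs $(\rho_a,\psi_a)$ into one, using equalities among additional coordinates of $z$ to indicate the case.
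\end{proof}

\subsection{Self-Similar Patterns}
We describe dividing lines by patterns, in the manner of Shelah's straight definability; see \cite{DM,Kim}. A \emph{pattern} is a triple $(V,\mathcal C,\mathcal I)$, where $\mathcal C\ne\emptyset$ and $\mathcal I$ are families of finite subsets of $V\times\{+,-\}$. For $\bar a=(a_v)_{v\in V}$ write
\[\varphi_C(x,\bar a)=\bigwedge_{(v,+)\in C}\varphi(x,a_v)\wedge\bigwedge_{(v,-)\in C}\neg\varphi(x,a_v).\]
A theory \emph{has} the pattern if, for some $\varphi$ and $\bar a$, the formula $\varphi_C(x,\bar a)$ is consistent for all $C\in\mathcal C$, and $\varphi_J(x,\bar a)$ is inconsistent for all $J\in\mathcal I$.

\begin{dfn}
A pattern is \emph{bounded} if the members of $\mathcal I$ have bounded size, and \emph{positive} if they contain only the sign $+$. It is \emph{self-similar} if for every $C\in\mathcal C$ there is a map $e:V\to V$ such that $C\cup e(C')\in\mathcal C$ for all $C'\in\mathcal C$, and $e(J)\in\mathcal I$ for all $J\in\mathcal I$. Here $e$ leaves signs unchanged.
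\end{dfn}

\begin{exm}\label{examples}
The following properties are given by bounded, positive, self-similar patterns. Their definitions can be found in \cite{Kim,DM}, and for BTP we use \cite{KR}.
\begin{enumerate}
\item The order property. Here $V=\mathbb Q$, $\mathcal I=\emptyset$, and $C\in\mathcal C$ if all its negative indices precede all its positive ones. Let $e$ be an increasing map into the gap between them.
\item IP and TP$_2$. Let $e$ shift the indices, respectively the rows, beyond those used in $C$.
\item TP, TP$_1$, SOP$_1$ and BTP. Here $C$ is a finite chain in a tree, or a finite left-leaning path for BTP. If $\eta$ is its last node, let $e(\nu)=\eta^\frown\nu$.
\item ATP. Here $C$ is a finite antichain in $\omega^{<\omega}\setminus\{\emptyset\}$. Let $e(\nu)=\langle n\rangle^\frown\nu$, where no node of $C$ begins with $n$.
\item PM$^{(k)}$. Here $V$ is the random $k$-uniform hypergraph, $\mathcal C$ consists of the finite cliques, and $\mathcal I$ of the non-edges. Choose an embedding $e:V\to V\setminus C$ such that every $k$-subset of $C\cup e(V)$ meeting $C$ is an edge.
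\end{enumerate}
The strict order property is given by item 1 with $\mathcal I=\{\{(s,+),(t,-)\}:s<t\}$. This pattern is bounded and self-similar, but not positive.
\end{exm}

\begin{prop}\label{generic}
Suppose $\TT$ has a bounded self-similar pattern $(V,\mathcal C,\mathcal I)$. Then there are $\LL$-formulas $\theta(\hat x)$ and $\psi(\hat x,z)$ with parameters, and $\bar c=(c_v)_{v\in V}$, such that with $m=\dim\theta\ge0$ we have
\[\dim(\theta\wedge\psi_C(\hat x,\bar c))=m\ \text{ for }C\in\mathcal C,\qquad \dim(\theta\wedge\psi_J(\hat x,\bar c))<m\ \text{ for }J\in\mathcal I.\]
\end{prop}
\begin{proof}
Let $\varphi(x,y)$ have the pattern. Call a small partial type $\pi(x)$ \emph{large}, with \emph{witness} $\bar a$, if $\pi\cup\{\varphi_C(x,\bar a)\}$ is consistent for all $C\in\mathcal C$ and $\varphi_J(x,\bar a)$ is inconsistent for all $J\in\mathcal I$. The empty type is large. By compactness, the union of a small chain of large types is large.

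If $\bar a$ is a witness for $\pi$ and $C\in\mathcal C$, then $\pi\cup\{\varphi_C(x,\bar a)\}$ is large, with witness $(a_{e(v)})_v$. It follows that for any formula $\chi$, one of $\pi\cup\{\chi\}$ and $\pi\cup\{\neg\chi\}$ is large. Indeed, if $\bar a$ is not a witness for the second, then some $\pi\cup\{\varphi_C(x,\bar a)\}$ implies $\chi$. So large types extend to large complete types over any small set.

\emph{Claim.} There are a base $E$ and a large $r\in S_x(E)$ such that $b\ind^D_EF$ whenever $F\supseteq E$ is a base, $b\models r$ and $\tp(b/F)$ is large.

Otherwise we build a continuous chain of bases $(E_\xi)_{\xi<\omega_1}$ and a chain of large types $r_\xi\in S_x(E_\xi)$, where realizations of $r_{\xi+1}$ are not $D$-independent from $E_{\xi+1}$ over $E_\xi$. A realization of $\bigcup r_\xi$ then contradicts Lemma \ref{indep}(3). This proves the claim.

Let $b\models r$ and $B=\overline{Eb}$, and take $\hat b,\psi,\rho$ from Lemma \ref{reduce}. Put $m=\dim(\hat b/E)$. Let $\bar a$ be a witness for $r$, choose $c_v$ with $\rho(a_v,c_v)$, and let $F=\overline{E\bar a\bar c}$. For $C\in\mathcal C$, extend $r\cup\{\varphi_C(x,\bar a)\}$ to a large complete type over $F$. By the claim and Lemma \ref{reduce}, $\psi_C(\hat x,\bar c)$ has a solution $\hat b'\equiv_E\hat b$ with $\dim(\hat b'/F)=m$. So the first requirement holds for every $\theta\in\tp_\LL(\hat b/E)$ of dimension $m$.

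For the second, let $k$ bound the sizes in $\mathcal I$. Take any $a'_i,c'_i$ with $\rho(a'_i,c'_i)$, for $i<k$, and fix a sign for each $i$. Suppose that
\begin{equation}\label{top}
\dim\Big(\theta(\hat x)\wedge\bigwedge_{i<k}\pm\psi(\hat x,c'_i)\Big)\ge m
\end{equation}
for all $\theta\in\tp_\LL(\hat b/E)$. By Fact \ref{dim}(2), there is $B'\equiv^\LL_EB$, $\dim$-independent from $\overline{E\bar a'\bar c'}$ over $E$, whose subtuple $\hat b'$ satisfies $\bigwedge\pm\psi(\hat x,c_i')$. By Lemmas \ref{indep}(2) and \ref{reduce}, $\bigwedge\pm\varphi(x,a_i')$ is then consistent.

Condition \eqref{top} is definable in $\bar c'$, and there are finitely many choices of signs. So by compactness, \eqref{top} for one fixed $\theta$ already implies this consistency, for all such $\bar a',\bar c'$. Strengthening $\theta$, we may assume $\dim\theta=m$. This $\theta$ meets both requirements.
\end{proof}

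\begin{thm}\label{patterns}
If $\TT$ has a bounded, positive, self-similar pattern, then so does $T$. If $\TT$ has the strict order property, then so does $T$.
\end{thm}
\begin{proof}
Take $\theta,\psi,\bar c,m$ from Proposition \ref{generic}. Let $k$ bound the sizes in $\mathcal I$, and let $N>k|z|$. Let $\chi(\hat x_1,\dots,\hat x_N)$ say that all $\hat x_s$ satisfy $\theta$, and that no set of the form $\theta(\hat x)\wedge\bigwedge_{i<k}\psi(\hat x,z_i)$ and of dimension $<m$ contains all of them. This is an $\LL$-formula by Fact \ref{dim}(3). Put
\[\psi'(\hat x_1,\dots,\hat x_N;z)=\chi\wedge\bigwedge_{s\le N}\psi(\hat x_s,z).\]
For $J\in\mathcal I$, the formula $\psi'_J$ is inconsistent at $\bar c$, by positivity and the definition of $\chi$.

For $C\in\mathcal C$, choose $N$ solutions of $\theta\wedge\psi_C(\hat x,\bar c)$ of total dimension $Nm$ over all the parameters. If they lay in a set excluded by $\chi$, we would get $Nm\le k|z|+N(m-1)$, contrary to the choice of $N$. So they satisfy $\chi$, and therefore $\psi'_C$. Moving the parameters of $\psi'$ into $z$, we see that $T$ has the pattern.

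For the strict order property, apply Proposition \ref{generic} to the last pattern of Example \ref{examples}. The condition $\dim(\theta(\hat x)\wedge\psi(\hat x,z)\wedge\neg\psi(\hat x,z'))<m$ defines in $T$ a preorder $z\preceq z'$, in which $(c_s)_{s\in\mathbb Q}$ is strictly increasing.
\end{proof}

\subsection{Indiscernible Sequences}
\begin{lem}\label{array}
Let $(a_{t,i})_{i<\omega}$, for $t\in\Lambda$, be mutually indiscernible sequences of finite tuples, and let $J$ be an infinite linear order. There are a base $E$, an array $(a'_{t,j})_{t\in\Lambda,j\in J}$ of the same Ehrenfeucht-Mostowski type, and enumerations $A_{t,j}$ of $\overline{Ea'_{t,j}}$ beginning with $a'_{t,j}$, such that the $A_{t,j}$ are $D$-independent over $E$ and their rows are mutually indiscernible over $E$.
\end{lem}
\begin{proof}
Extend the rows to length $\omega+\omega$. Let $E_0$ be the union of the first halves and $E=\overline{E_0}$. For $j\ge\omega$, the type of $a_{t,j}$ over $E_0$, the later terms of its row and all other rows is finitely satisfiable in $E_0$. By Lemma \ref{coheir} and induction, the terms of the second halves are $D$-independent over $E$.

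The second halves are mutually indiscernible over $E_0$, and so over $E$, which is $\LL_p$-algebraic over $E_0$. Enumerate the sets $\overline{Ea_{t,j}}$, for $j\ge\omega$, so that their types over $E$ depend only on $t$. Extract mutually $E$-indiscernible rows indexed by $J$. Lemma \ref{indep}(5) shows that $D$-independence is preserved.
\end{proof}

\begin{thm}\label{sopn}
Let $n\ge3$. If $T$ is NSOP$_n$, then so is $\TT$.
\end{thm}
\begin{proof}
Let $\varphi(x,y)$ hold of all increasing pairs in an infinite indiscernible sequence. We find an $n$-cycle for $\varphi$. Apply Lemma \ref{array} with one row and $J=\omega\times\omega_1$, ordered lexicographically. The blocks $\mathbf A_i=(A_{(i,\xi)})_{\xi<\omega_1}$ form an $E$-indiscernible sequence. Since $T$ is NSOP$_n$, compactness gives $\mathbf A'_0,\dots,\mathbf A'_{n-1}$ with $\mathbf A_i'\mathbf A'_{i+1}\equiv^\LL_E\mathbf A_0\mathbf A_1$, indices being taken modulo $n$.

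Each block is an uncountable $\dim$-independent family over $E$, whose members have countable dimension over $E$. So we can successively pick members $A_i'$ of $\mathbf A_i'$ that are free over $E$. Color each like $A_{(0,0)}$, and embed their union in $\CC$ over $E$ with closed image. By Lemmas \ref{free} and \ref{bf}, now $A_i'A'_{i+1}\equiv_EA_{(0,0)}A_{(1,0)}$ for all $i$ modulo $n$. This gives the cycle.
\end{proof}

Fix $k\ge1$, and let $\mathcal R$ be a family of relations $R\subseteq\{1,\dots,n\}^k$, with $n\ge1$ varying. Call $\mathcal R$ \emph{additive} if any finite list of its members occurs as the list of consecutive diagonal blocks of some member. A theory \emph{has $\mathcal R$} if there are $\varphi(x;y_1,\dots,y_k)$ and $k$ infinite sequences with the following property: on the product of any $k$ increasing subsequences of length $n$, each member of $\mathcal R$ of side $n$ is defined by some instance $\varphi(b;y_1,\dots,y_k)$. The family of all relations gives IP$_k$. For $k\ge2$, the relations that are downward closed in the last coordinate give FOP$_k$. Both families are additive.

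\begin{thm}\label{boxes}
If $\mathcal R$ is additive and $\TT$ has $\mathcal R$, then $T$ has $\mathcal R$.
\end{thm}
\begin{proof}
By Ramsey's theorem the witnessing sequences may be taken mutually indiscernible. Apply Lemma \ref{array} with $J=\omega_1$. Let $(R_\xi)_{\xi<\omega_1}$ list each member of $\mathcal R$ cofinally often, and divide $\omega_1$ into consecutive finite intervals $I_\xi$ of the corresponding sizes. By additivity and compactness, a single $b$ defines $R_\xi$ on $I_\xi^k$ for all $\xi$.

By Lemma \ref{indep}(4), there are a base $B\supseteq Eb$ and $j_0<\omega_1$ such that $B$ and the $A_{t,j}$ with $j\ge j_0$ are $D$-independent over $E$. By Lemma \ref{indep}(1),(5) and compactness, there is an $\LL(E)$-formula $\psi$ with
\[\varphi(b;a'_{1,j_1},\dots,a'_{k,j_k})\leftrightarrow\psi(B;A_{1,j_1},\dots,A_{k,j_k})\qquad(j_1,\dots,j_k\ge j_0).\]
So each member of $\mathcal R$ is defined on some box by an instance of $\psi$. By mutual indiscernibility, the same holds on every box of that size.
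\end{proof}

Theorem B follows from Example \ref{examples} and Theorems \ref{patterns}, \ref{sopn} and \ref{boxes}.

\subsection{Strong Dependence}
An \emph{inp-pattern of depth $\omega$} in a finite tuple $x$ is an array of formulas $\varphi_t(x,a_{t,j})$, for $t,j<\omega$, such that row $t$ is $k_t$-inconsistent for some finite $k_t$ and every path $\{\varphi_t(x,a_{t,f(t)}):t<\omega\}$ is consistent. A theory is \emph{strong} if it has no such pattern. We use the following known facts.

\begin{fact}[\cite{Adl,Che,Wag}]\label{known}
A theory is strongly dependent if and only if it is strong and NIP. It is superstable if and only if it is stable and supersimple. Supersimple theories are strong. A simple theory fails to be supersimple if and only if there are a finite $b$ and models $M_0\prec M_1\prec\cdots$ such that $\tp(b/M_{i+1})$ divides over $M_i$ for all $i$. In a simple theory, dividing over a model is witnessed by every coheir sequence (Kim's lemma).
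\end{fact}

\begin{lem}\label{row}
Let $E$ be a base and $(A_j)_{j<\omega}$ an $E$-indiscernible sequence of closed supersets of $E$, $D$-independent over $E$. Let $Y$ be finite, with $EY$ closed and $Y\ind^D_EA_0$. Write $r(z,A_0)=\tp(Y/A_0)$, and let $r_\LL$ be its $\LL$-part. If $\bigcup_jr_\LL(z,A_j)$ is consistent, then so is $\bigcup_jr(z,A_j)$.
\end{lem}
\begin{proof}
Let $Y'$ realize the first set. Since $Y'$ is finite and the $A_j$ are free over $E$, there is $j_0$ with $Y'\ind^{\dim}_EF$, where $F=\acl(\bigcup_{j\ge j_0}A_j)$. Lemma \ref{indep}(2) gives $Y''\equiv^\LL_FY'$ with $Y''\equiv_EY$ and $Y''\ind^D_EF$. By Lemma \ref{indep}(1), $Y''$ realizes $r(z,A_j)$ for all $j\ge j_0$. Indiscernibility finishes the proof.
\end{proof}

\begin{thm}\label{positive}
Suppose $\alpha$ is rational or $T$ is disintegrated. If $T$ is strong, then so is $\TT$. If $T$ is supersimple, then so is $\TT$.
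\end{thm}
\begin{proof}
Suppose $\TT$ has an inp-pattern $(\varphi_t(x,a_{t,j}))$ of depth $\omega$. We may take its rows mutually indiscernible and, by Lemma \ref{array}, contained in a $D$-independent array $(A_{t,j})$ over a base $E$. Let $b$ realize the first column. Apply Lemma \ref{indep}(3) to $b$ and $F=\acl(\bigcup A_{t,j})$, obtaining finite $Y$ and $F_0$. For some $m\ge1$, the base $E'=\acl(\bigcup_{t<m,\,j<\omega}A_{t,j})$ contains $F_0$.

For $t\ge m$, the rows $(E'A_{t,j})_j$ are mutually indiscernible over $E'$, and each satisfies the hypotheses of Lemma \ref{row} over $E'$. Since $b\subseteq E'Y$, the type $\tp(Y/E'A_{t,0})$ is inconsistent along row $t$. By the lemma so is its $\LL$-part. Hence $Y$ satisfies an $\LL$-formula $\psi_t(z,E'A_{t,0})$ whose row is $k'_t$-inconsistent for some $k'_t$. The first column of this new array is realized by $Y$, so by mutual indiscernibility all its paths are consistent. Thus $T$ is not strong.

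Now let $T$ be supersimple, so that $\TT$ is simple by Theorem B. Suppose $b$ and $(M_i)$ witness that $\TT$ is not supersimple, as in Fact \ref{known}. Apply Lemma \ref{indep}(3) to $b$ and $F=\bigcup M_i$, obtaining finite $Y$ and $F_0$. For large $i$ we have $F_0\subseteq M_i$, and $\tp_\LL(Y/M_{i+1})$ does not divide over $M_i$ in $T$. Take a coheir sequence over $M_i$ beginning with $M_{i+1}$. It is $D$-independent over $M_i$ by Lemma \ref{coheir}. By Lemma \ref{row}, $\tp(Y/M_{i+1})$ is consistent along it, and hence so is $\tp(b/M_{i+1})$. This contradicts Kim's lemma.
\end{proof}

\begin{thm}\label{negative}
If $\alpha$ is irrational and $T$ is not disintegrated, then $\TT$ is not strong.
\end{thm}
\begin{proof}
By Lemma \ref{components} there is a triangle over some base $E$. Choose copies $b,a_t,c_t$ of it, for $t<\omega$, with a common vertex $b$ and with the pairs $a_tc_t$ $\dim$-independent over $Eb$. Then $b,a_0,a_1,\dots$ are $\dim$-independent over $E$. Write $\bar a=(a_t)_{t<\omega}$. By Proposition \ref{loads}, there are proper loads $G_t$ on $c_t$ with weights $w_t$ such that $\sum w_t\le1$. Attach them to the set of all these vertices. Let $Y=Eb\bar a\cup\bigcup G_t$, where $b$ and the $a_t$ are uncolored.

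No $c_t$ is algebraic over $E\bar a$ or over $Eb$. So for every finite $X\subseteq\bigcup G_t$, inequality \eqref{key} gives $\delta(X/E\bar a)\ge0$ and $\delta(X/Eb)\ge0$: the lower bound is $0$ if $S=\emptyset$, and at least $1-\sum w_t$ otherwise. Thus $E\bar a\le Y$ and $Eb\le Y$. Embed $Y$ in $\CC$ over $E$ with closed image. Then $E\bar a$, $Eb$ and each $Ea_t$ are closed. But $Eba_t$ is not closed, since $\delta(G_t/Eba_t)=-w_t<0$. So $b$ is not $D$-independent from any $a_t$ over $E$.

Let $r_t(x,y)=\tp(ba_t/E)$. By Lemma \ref{indep}(4), $\bigcup_{\xi<\omega_1}r_t(x,y_\xi)$ is inconsistent whenever the $y_\xi$ are $D$-independent realizations of $\tp(a_t/E)$. By Lemma \ref{indep}(5) and compactness, there are $\varphi_t\in r_t$ and $k_t<\omega$ such that $\bigwedge_{j<k_t}\varphi_t(x,y_j)$ is inconsistent for any $k_t$ such realizations.

It remains to build an array, which we first do in $T$. At stage $t$, replace $a_t$ by an infinite sequence $(a_{t,j})_j$ of realizations of its $\LL$-type over $E$, the earlier rows and the later $a_s$, chosen $\dim$-independent over that set. The resulting points are $\dim$-independent over $E$, and every path has the $\LL$-type of $\bar a$ over $E$. Leave them uncolored and embed them over $E$ with closed image. Now every row is $D$-independent over $E$, and by Lemma \ref{bf} every path realizes $\tp(\bar a/E)$. Hence $(\varphi_t(x,a_{t,j}))$ is an inp-pattern of depth $\omega$.
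\end{proof}

\begin{proof}[Proof of Theorem C]
By Fact \ref{known}, each of the four properties implies strongness, so Theorem \ref{negative} gives necessity. Sufficiency follows from Theorem \ref{positive}, the transfer of NIP and stability in Theorem B, and Fact \ref{known}.
\end{proof}

\begin{cor}
Let $T$ be the theory of an algebraically closed field, an algebraically closed valued field, a $p$-adic field, or an infinite vector space over a finite field. Then $\TT$ is complete and NIP, and it is strongly dependent exactly when $\alpha$ is rational. For dense linear orders without endpoints, $\TT$ is strongly dependent for every $\alpha$.
\end{cor}
\begin{proof}
All these theories are geometric and strongly dependent, and only the last is disintegrated.
\end{proof}

\end{document}
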